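\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BR}{\mathbb{R}}

\begin{document}

\title{Heights and isogenies of Drinfeld modules via valuation polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the bounds of Breuer, Pazuki and Razafinjatovo on the difference of heights of isogenous Drinfeld modules, with the same constants. It uses the product formula and the chain rule for piecewise linear functions. The same argument extends their rank 2 bound to every rank.
\end{abstract}

\maketitle

\section{Introduction}

An isogeny $f$ of elliptic curves over a number field changes the Faltings height by at most half the logarithm of its degree. From this, Pazuki \cite{Paz} deduced an explicit bound on the change in the Weil height of the $j$-invariant. Breuer, Pazuki and Razafinjatovo \cite{BPR} then treated Drinfeld $\BF_q[t]$-modules of rank $r\geq 2$. For an isogeny $f:\phi\to\phi'$ whose kernel is killed by $N$, they showed that the graded height satisfies
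\begin{equation}\label{intro}
|h_G(\phi')-h_G(\phi)|\;\leq\;\deg N+\left(\frac{q}{q-1}-\frac{q^r}{q^r-1}\right).
\end{equation}
In rank 2 they also gave a one-sided bound with main term $\frac12\log_q\deg f$. Their proof, the only earlier one we know, passes through stable reduction, period lattices and their covolumes, Taguchi's height and his isogeny lemma \cite{Tag}, and Gekeler's estimates for modular forms on the Bruhat--Tits building \cite{Gek17}.

Here we prove both bounds without these tools. At any place, the valuation polygons of $\phi_t$, $\phi'_t$ and $f$ are piecewise linear functions $\Phi$, $\Psi$ and $V$ satisfying $V\circ\Phi=\Psi\circ V$. At the finite places it is enough to evaluate this identity at one point. At the infinite places we compare slopes. One application of the chain rule gives (\ref{intro}), and a second, followed by an integration, gives the rank 2 bound.

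Valuation polygons and their composition rule are classical; see for instance Lubin's copolygons \cite{Lub}. The closest earlier use of them is by Baker, Griffon and Pazuki \cite{BGP}, who describe in this way the variation of local heights under isogeny at the finite places, while treating Taguchi's height at the infinite places by lattices. Our step at the finite places is thus not new. It is also known that at an infinite place the Newton polygon of $\phi_t$ determines the successive minima of the period lattice; see Chen and Lee \cite{CL} in rank 2 and Gekeler \cite{Gek19} in general. What we add is a direct argument with the polygons at the infinite places, in which no lattice is needed. No result from the works just cited is used in the proofs.

Section \ref{sec:heights} fixes notation and Section \ref{sec:main} states the theorem. In Section \ref{sec:polygons} we introduce the polygons and reduce to the infinite places, and in Section \ref{sec:estimates} we finish the proof. Section \ref{sec:higher}, which is not needed for the theorem, extends the rank 2 bound to higher rank.

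\section{Heights of Drinfeld modules}\label{sec:heights}

\subsection{Places}
Put $A=\BF_q[t]$ and $F=\BF_q(t)$, and let $K/F$ be a finite extension. All logarithms are to the base $q$, with $\log 0=-\infty$ and $\log^+=\max\{0,\log\}$. For a place $v$ of $K$, the absolute value $|\cdot|_v$ extends the standard one on $F$. Thus $|t|_v\leq 1$ if $v$ is finite, and $|x|_v=q^{\deg x}$ for $x\in F$ if $v$ is infinite, which we write $v\mid\infty$. With the weights $d_v=[K_v:F_v]/[K:F]$, the product and extension formulas read
\[
\sum_v d_v\log|x|_v=0\quad(x\in K^*),\qquad\qquad \sum_{v\mid\infty}d_v=1.
\]
The Weil height of $x\in K$ is $h(x)=\sum_v d_v\log^+|x|_v$.

\subsection{The graded height}
A Drinfeld module $\phi$ of rank $r\geq2$ over $K$, always of generic characteristic, is given by
\[
\phi_t(X)=tX+g_1X^q+\cdots+g_rX^{q^r},\qquad g_i\in K,\quad g_r\neq0.
\]
Its \emph{graded height} is
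\[
h_G(\phi)=\sum_v d_v\,\mu_v,\qquad\text{where}\quad \mu_v=\max_{1\leq i\leq r}\frac{\log|g_i|_v}{q^i-1}.
\]
Neither height changes when $K$ is enlarged. If $r=2$ and $j=g_1^{q+1}/g_2$, then $(q^2-1)\mu_v=\log^+|j|_v+\log|g_2|_v$, so the product formula gives
\begin{equation}\label{hj}
h(j)=(q^2-1)\,h_G(\phi).
\end{equation}
The corresponding quantities for a second module $\phi'$ carry a prime: $g_i'$, $\mu'_v$, $j'$.

\subsection{Isogenies}
An isogeny $f:\phi\to\phi'$ is a non-zero polynomial $f=\sum_k f_kX^{q^k}$ with $f\circ\phi_t=\phi'_t\circ f$. Comparing lowest terms shows that $f_0\neq0$, so $\deg f=\#\ker f$ is the degree of $f$ as a polynomial.

We recall the construction of a dual isogeny. If $\ker f\subset\phi[N]$ with $0\neq N\in A$, then right division gives $\phi_N=\hat f\circ f$, since the remainder vanishes on $\ker f$ and has degree less than $\deg f$. Hence
\begin{equation}\label{dual}
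\hat f\circ\phi'_t\circ f=\phi_{tN}=\phi_t\circ\hat f\circ f
\qquad\text{and}\qquad f\circ\hat f\circ f=\phi'_N\circ f.
\end{equation}
Cancelling $f$ on the right shows that $\hat f:\phi'\to\phi$ is an isogeny with $\ker\hat f\subset\phi'[N]$.

\section{Main result}\label{sec:main}

The following is \cite[Theorem 3.1]{BPR}. We abbreviate
\[
c_r=\frac{q}{q-1}-\frac{q^r}{q^r-1}=\frac1{q-1}-\frac1{q^r-1}.
\]

\begin{thm}\label{main}
Let $\phi$ and $\phi'$ be Drinfeld modules of rank $r$ over $\bar K$, and let $f:\phi\to\phi'$ be an isogeny with $\ker f\subset\phi[N]$, where $0\neq N\in A$.
\begin{enumerate}
\item[1.] The graded heights satisfy
\[
|h_G(\phi')-h_G(\phi)|\leq\deg N+c_r.
\]
\item[2.] If $r=2$, the $j$-invariants satisfy
\[
h(j')-h(j)\leq\frac{q^2-1}{2}\log\deg f+\frac{q^2-1}{2}\log\left[1+\frac1q h(j')\right]+q.
\]
\end{enumerate}
\end{thm}

For the proof we enlarge $K$ so that $\phi$, $\phi'$, $f$ and $\hat f$ are defined over it.

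\section{Valuation polygons}\label{sec:polygons}

\subsection{Composition}
Fix a place $v$ of $K$. The \emph{valuation polygon} of a non-zero polynomial $P=\sum_i p_iX^{q^i}\in K[X]$ is the function
\[
V_P(x)=\max_i\,\big(\log|p_i|_v+q^ix\big),\qquad x\in\BR.
\]
It is an increasing, convex, piecewise linear bijection of $\BR$. A dot will denote the right derivative. Thus $\dot V_P(x)=q^i$ for the largest $i$ attaining the maximum, and $1\leq\dot V_P\leq\deg P$.

\begin{lem}\label{comp}
We have $V_{P\circ Q}=V_P\circ V_Q$, and hence $\dot V_{P\circ Q}(x)=\dot V_P(V_Q(x))\,\dot V_Q(x)$.
\end{lem}

\begin{proof}
If $Q=\sum_k u_kX^{q^k}$, then $P\circ Q=\sum_{i,k}p_iu_k^{q^i}X^{q^{i+k}}$, and for every pair $(i,k)$,
\[
\log|p_i|_v+q^i\big(\log|u_k|_v+q^kx\big)\leq V_P(V_Q(x)).
\]
Equality holds exactly when $k$ attains the maximum in $V_Q(x)$ and $i$ attains the maximum in $V_P(V_Q(x))$. For the largest such $i$ and $k$, no other pair with the same sum gives equality, so this term strictly dominates in the coefficient of $X^{q^{i+k}}$. The ultrametric inequality now gives the claim.
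\end{proof}

Write $\Phi$, $\Psi$ and $V$ for the polygons of $\phi_t$, $\phi'_t$ and $f$. Then
\begin{equation}\label{conj}
V\circ\Phi=\Psi\circ V\qquad\text{and}\qquad V(x)\geq\log|f_0|_v+x.
\end{equation}

\subsection{Reduction to the infinite places}
Let $\varepsilon_v=\log^+|t|_v$, which is $0$ if $v$ is finite and $1$ if $v$ is infinite. Define
\[
a_v=\min_{1\leq i\leq r}\frac{\varepsilon_v-\log|g_i|_v}{q^i-1},
\]
and define $a'_v$ in the same way from $\phi'$. The definitions give at once
\begin{equation}\label{threshold}
\Phi(x)\leq x+\varepsilon_v\iff x\leq a_v
\end{equation}
and
\begin{equation}\label{compare}
\frac{\varepsilon_v}{q^r-1}\leq\mu_v+a_v\leq\frac{\varepsilon_v}{q-1},
\end{equation}
and likewise for $\Psi$, $a'_v$ and $\mu'_v$. The quantity to be estimated is
\[
\delta_v=\log|f_0|_v+a_v-a'_v,
\]
which vanishes for all but finitely many $v$.

\begin{lem}\label{global}
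We have $\displaystyle h_G(\phi')-h_G(\phi)\leq c_r+\sum_{v\mid\infty}d_v\,\delta_v$.
\end{lem}

\begin{proof}
By (\ref{compare}), $\mu'_v-\mu_v\leq\varepsilon_vc_r+\delta_v-\log|f_0|_v$. Summing with the weights $d_v$ and using the product formula, we get $h_G(\phi')-h_G(\phi)\leq c_r+\sum_v d_v\delta_v$.

If $v$ is finite, then $\Psi(V(a_v))=V(\Phi(a_v))\leq V(a_v)$. By (\ref{threshold}) for $\Psi$, this means $V(a_v)\leq a'_v$, so $\delta_v\leq0$ by (\ref{conj}).
\end{proof}

\section{Estimates at the infinite places}\label{sec:estimates}

Let $v$ be infinite, and write $a=a_v$ and $a'=a'_v$. The linear terms of $\phi_t$ and $\phi'_t$ now contribute $x+1$ to their polygons, so by (\ref{threshold}) the first breaks of $\Phi$ and $\Psi$ are at $a$ and $a'$. In particular,
\begin{equation}\label{break}
\Phi(x)=x+1\ \text{ for } x\leq a,\qquad\qquad \dot\Psi(y)=1\iff y<a'.
\end{equation}

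\subsection{Proof of Theorem \ref{main}, Part 1}
Let $n=\deg N$ and $x<a-n$. By Lemma \ref{comp} and (\ref{break}), the polygon of $\phi_{t^k}$ has the value $x+k$ at $x$ for $0\leq k\leq n+1$. Since $\phi_{tN}$ is an $\BF_q$-linear combination of these polynomials and has linear term $tNX$, its polygon equals $x+n+1$. It therefore has slope $1$ on $(-\infty,a-n)$.

By (\ref{dual}), $\phi_{tN}=\hat f\circ\phi'_t\circ f$. Slopes multiply under composition and are all at least $1$, so $\dot\Psi(V(x))=1$. Hence
\[
\log|f_0|_v+x\leq V(x)<a'.
\]
Letting $x\to a-n$ gives $\delta_v\leq n$, and Lemma \ref{global} gives $h_G(\phi')-h_G(\phi)\leq n+c_r$. The same inequality for $\hat f$ bounds $h_G(\phi)-h_G(\phi')$. \qed

\subsection{Proof of Theorem \ref{main}, Part 2}
The next lemma holds in any rank. Let $b_i$ be the least $y$ with $\dot\Psi(y)\geq q^i$. Then $a'=b_1\leq\cdots\leq b_r$ are the breaks of $\Psi$, listed with multiplicity, and
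\[
\log\dot\Psi(y)=\#\{i: b_i\leq y\}.
\]

\begin{lem}\label{key}
We have $r\,\delta_v\leq\log\deg f+(r-1)\log\big[1+(q-1)(b_r-b_1)\big]$.
\end{lem}

\begin{proof}
Put $x_i=\min\{a,V^{-1}(b_i)\}$ and $s=x_r-x_1$. The step function $\ell=\log\dot V$ takes values in $[0,\log\deg f]$, and it vanishes near $-\infty$ because $f_0\neq0$. For $x<a$ we have $V(x+1)=\Psi(V(x))$ by (\ref{conj}) and (\ref{break}), so the chain rule gives
\begin{equation}\label{rec}
\ell(x+1)-\ell(x)=\#\{i:x_i\leq x\}\qquad(x<a).
\end{equation}
Integrating over $(-\infty,a)$, we find
\begin{equation}\label{integral}
\sum_{i=1}^r(a-x_i)=\int_a^{a+1}\ell(x)\,dx\leq\log\deg f.
\end{equation}
Since $\log|f_0|_v+x_1\leq V(x_1)\leq a'$, we have $\delta_v\leq a-x_1$, and so $\delta_v\leq a-x_i+s$ for $2\leq i\leq r$. Adding these $r$ inequalities gives
\[
r\,\delta_v\leq\log\deg f+(r-1)s.
\]

It remains to show that $q^s\leq1+(q-1)(b_r-b_1)$. We may assume $s>0$. Then $x_1<a$, so $V(x_1)=b_1$. The right side of (\ref{rec}) is at least $1$ on $[x_1,a)$, so $\ell(x_1+u)\geq\lfloor u\rfloor$ for $0\leq u\leq s$. Therefore
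\begin{equation}\label{growth}
b_r-b_1\geq V(x_r)-V(x_1)\geq\int_0^sq^{\lfloor u\rfloor}\,du\geq\frac{q^s-1}{q-1}.
\end{equation}
The last inequality is an equality when $s$ is an integer. It holds between consecutive integers because there its left side is affine in $s$ and its right side is convex.
\end{proof}

Now let $r=2$, so that $\Psi(y)=\max\{1+y,\ \log|g'_1|_v+qy,\ \log|g'_2|_v+q^2y\}$. If $b_1<b_2$, then all three lines occur in the graph, and
\[
b_1=\frac{1-\log|g'_1|_v}{q-1},\qquad b_2=\frac{\log|g'_1/g'_2|_v}{q(q-1)},\qquad
1+(q-1)(b_2-b_1)=\frac1q\log|j'|_v.
\]
So, whether or not $b_1<b_2$, Lemma \ref{key} gives
\[
2\delta_v\leq\log\deg f+\log\left[1+\frac1q\log^+|j'|_v\right].
\]
The weights $d_v$ of the infinite places sum to $1$, and $\sum_{v\mid\infty}d_v\log^+|j'|_v\leq h(j')$. By Lemma \ref{global} and the concavity of the logarithm,
\[
h_G(\phi')-h_G(\phi)\leq c_2+\frac12\log\deg f+\frac12\log\left[1+\frac1qh(j')\right].
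\]
Multiplying by $q^2-1$, and using (\ref{hj}) and $(q^2-1)c_2=q$, completes the proof. \qed

\begin{rem}
The steps above may be matched with those of \cite{BPR}. At an infinite place, $q^{a+1}$ is the absolute value of a shortest non-zero period of $\phi$, so the reduced modules of \cite{BPR} are those with $a=-1$. Thus (\ref{compare}) takes the place of \cite[Lemma 5.3]{BPR}, which is proved there on the Bruhat--Tits building. The identity in (\ref{integral}) plays the part of the relation between index and covolume. The integral in (\ref{growth}) is, up to normalization, the piecewise linear function by which Gekeler expresses $\log|j|_v$ in terms of successive minima \cite[Corollary 5.7]{Gek17}.
\end{rem}

\section{A variant in higher rank}\label{sec:higher}

Since Lemma \ref{key} holds for all $r$, Part 2 of the theorem has the following extension. By (\ref{hj}), its case $r=2$ is exactly Part 2.

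\begin{prop}
Every isogeny $f:\phi\to\phi'$ of rank $r$ Drinfeld modules over $\bar K$ satisfies
\[
h_G(\phi')-h_G(\phi)\leq\frac1r\log\deg f+\frac{r-1}{r}\log\left[1+\frac{q^r-1}{q^{r-1}}\,h_G(\phi')\right]+c_r.
\]
\end{prop}

\begin{proof}
For every place $v$ put $w_v=(q^r-1)\mu'_v-\log|g'_r|_v$. Then $w_v\geq0$, and $\sum_vd_vw_v=(q^r-1)h_G(\phi')$ by the product formula.

Let $v$ be infinite. The slope of $\Psi$ is at most $q^{r-1}$ to the left of $b_r$, so
\[
\log|g'_r|_v+q^rb_r=\Psi(b_r)\leq b_1+1+q^{r-1}(b_r-b_1).
\]
Rearranging, and applying the lower bound in (\ref{compare}) to $b_1=a'_v$, we obtain
\[
q^{r-1}(q-1)(b_r-b_1)\leq1-(q^r-1)b_1-\log|g'_r|_v\leq w_v.
\]
Lemma \ref{key} now gives $r\delta_v\leq\log\deg f+(r-1)\log[1+w_v/q^{r-1}]$. As before, we conclude by Lemma \ref{global} and the concavity of the logarithm.
\end{proof}

\end{document}
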